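# Generic homeomorphisms of manifolds: meager conjugacy classes and trivial centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected manifold of dimension at least two, or a connected Hilbert cube manifold. We prove that every conjugacy class in $\operatorname{Homeo}(M)$ is meager. In particular, the strong Rokhlin property fails for the Hilbert cube and the even-dimensional spheres. We also prove that a generic homeomorphism of $M$ commutes only with its own powers, which solves the $C^0$ version of Smale's centralizer problem. Both results come from a new conjugacy invariant.

## 1. Introduction

A Polish group has the *Rokhlin property* if it has a dense conjugacy class, and the *strong Rokhlin property* if it has a comeager one; see the survey [GW2]. For a homeomorphism group, the strong property says that the space carries, generically, only one dynamical system.

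**Known results on conjugacy classes.** Glasner and Weiss [GW1] proved the Rokhlin property for the homeomorphism groups of the Cantor set and the Hilbert cube $Q=[0,1]^{\mathbb N}$, and for $\operatorname{Homeo}_+(S^{2d})$. Lanier and Vlamis [LV2] classified the 2-manifolds whose homeomorphism group has an open finite-index subgroup with the Rokhlin property.

The strong property holds for $\operatorname{Homeo}_+([0,1])$ [Hj, KR] and for the Cantor set [KR, AGW]. Malicki [Ma] recently proved it for the Cantor fan and the Lelek fan, and proposed the Hilbert cube as a case for further study. It fails for every nontrivial mapping class group of an orientable 2-manifold [LV1]. To my knowledge it was undecided for $Q$ and for all even-dimensional spheres, including $S^2$.

**Known results on centralizers.** Smale [Sm, Problem 12] asked whether typical diffeomorphisms commute only with their own powers. After work of Kopell [Ko], Palis and Yoccoz [PY] and others, Bonatti, Crovisier and Wilkinson [BCW] proved this for $C^1$-generic diffeomorphisms of compact manifolds. These proofs use the derivative of the commuting map. For homeomorphisms of compact manifolds of dimension at least two, it is known that embedding in a flow is exceptional [BV]. I know of no such manifold for which the generic centralizer had been determined.

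**New results.** Throughout, $M$ is a connected, separable, metrizable manifold of dimension $n\in\{2,3,\dots,\infty\}$, where $n=\infty$ means that $M$ is modelled on $Q$. It need not be compact or smoothable, and it may have boundary. We give $\operatorname{Homeo}(M)$ the compact-open topology, in which it is a Polish group.

We fix a closed subgroup $G\le \operatorname{Homeo}(M)$ containing every homeomorphism with compact support in a chart (charts are defined in §2). Examples are $\operatorname{Homeo}(M)$, the orientation-preserving subgroup, and the subgroup fixing $\partial M$ pointwise. A property is *generic* if it holds on a comeager subset of $G$.

**Theorem A.** *For every $f\in\operatorname{Homeo}(M)$, the set of $h\in G$ having a nonzero power conjugate to $f$ in $\operatorname{Homeo}(M)$ is meager in $G$. In particular, every conjugacy class of $G$ is meager.*

**Theorem B.** *A generic $h\in G$ has the following property. If $\varphi\in\operatorname{Homeo}(M)$ and $\varphi h^i\varphi^{-1}=h^j$ with $i,j\ne0$, then $\varphi$ is a power of $h$ and $i=j$. In particular, the centralizer of $h$ in $\operatorname{Homeo}(M)$ is $\langle h\rangle\cong\mathbb Z$.*

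Thus a generic homeomorphism has no proper roots and is not conjugate to its inverse or to any of its other powers. Both theorems are false for the interval. Theorem A also settles, in all dimensions, the comeager version of the classification problem of [LV2].

**Corollary C.** *Let $N$ be a connected manifold of any dimension $0\le n\le\infty$. Some open subgroup of $\operatorname{Homeo}(N)$ has the strong Rokhlin property if and only if $N$ is a point or an interval.*

**Outline.** A Smale horseshoe determines a continuous real function that records the itineraries of points. We call such functions *codes*. Up to restriction, a homeomorphism has only countably many. Given two codes $u,v$, we count the components of the sets $\{u>a,\ v>b\}$ that reach a prescribed higher level. These counts are finite and invariant under conjugacy.

If $u$ depends only on forward orbits and $v$ only on backward orbits, a perturbation in a wandering set moves $u$ and leaves $v$ unchanged. This changes the counts. Generically, therefore, the counts at one place match neither those of a given homeomorphism nor those at an unrelated place. The first fact gives Theorem A. The second forces a commuting map to be locally a power of $h$.

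Several ingredients have precedents. Codes are built by the contraction argument for semiconjugacies, as in Franks [Fr]. Comparing forward and backward structures goes back to examples such as [Wi]. Our counts are rank invariants in the sense of persistent homology [CZ]. The perturbations creating traps are in the spirit of [AHK], and the passage from local to global powers follows the plan of [BCW].

## 2. Local moves

If $n<\infty$, let $V=\mathbb R^n$ and let $M^\circ$ be the interior of $M$. If $n=\infty$, let $M^\circ=M$ and
$$V=\bigl(\mathbb R^2\times[0,\infty)\bigr)\times Q\cong[0,\infty)\times Q .$$
In both cases we write the Euclidean coordinates of $V$ as $z=(z_1,z_2,z')$. Sets and maps defined by formulas in $z$ ignore the $Q$-coordinate.

A *chart* is an open subset of $M$ homeomorphic to $V$. Charts form a base of $M^\circ$. For $n=\infty$ this holds because $Q$ is homogeneous and its corner has the neighbourhoods $[0,\delta)^k\times Q\cong V$.

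Write $\operatorname{Homeo}_c(E)$ for the group of homeomorphisms with compact support in $E$. For open $W\subset M^\circ$, let $G(W)\le G$ be generated by the groups $\operatorname{Homeo}_c(E)$ with $E\subset W$ a chart.

Fix a metric on $M$ that extends to the end compactification. Each point of that compactification has arbitrarily small open neighbourhoods whose intersection with $M^\circ$ is connected. Hence:

$(\ast)$ *For each $\delta>0$, finitely many connected open sets of diameter less than $\delta$ cover $M^\circ$.*

**Lemma 2.1.**

(a) *Let $e\colon V\to V$ be an open embedding, orientation preserving if $n<\infty$, and let $C\subset V$ be compact. Some element of $\operatorname{Homeo}_c(V)$ agrees with $e$ on $C$.*

(b) *$\operatorname{Homeo}_c(V)$ acts transitively on $V$.*

*Proof.* Let $n<\infty$. Part (b) is clear. By the generalized Schoenflies theorem [Br], the restriction of $e$ to a round ball containing $C$ extends to a homeomorphism of $\mathbb R^n$. The stable homeomorphism theorem ([Ki], [Qu], classical for $n\le3$) says that every orientation-preserving homeomorphism of $\mathbb R^n$ is a product of homeomorphisms that are each the identity on some nonempty open set. So it suffices to treat a homeomorphism $f$ that is the identity on an open set $U\neq\emptyset$. Choose $t\in\operatorname{Homeo}_c(V)$ with $t(C)\subset U$. Then $ft^{-1}f^{-1}t$ has compact support and equals $f$ on $C$.

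Let $n=\infty$ and identify $V$ with $[0,\infty)\times Q$. We use two standard theorems [Ch]. A compact contractible $Q$-manifold is homeomorphic to $Q$. A homeomorphism between $Z$-sets of two Hilbert cubes extends to a homeomorphism of the cubes. Finite unions of points and closed collared sets are $Z$-sets. Part (b) follows by extending, in $[0,L]\times Q$, a map that moves one point and fixes $\{L\}\times Q$.

For (a), we may assume $C=[0,1]\times Q$. Choose $L>1$ with $e([0,2]\times Q)\subset[0,L)\times Q$. The set
$$Y=([0,L]\times Q)\setminus e([0,1)\times Q)$$
is a compact $Q$-manifold and a retract of $[0,L]\times Q$, so $Y\cong Q$. The sets $e(\{1\}\times Q)$ and $\{L\}\times Q$ are collared in $Y$. Hence there is a homeomorphism $[1,L]\times Q\to Y$ equal to $e$ on $\{1\}\times Q$ and to the identity on $\{L\}\times Q$. Extend it by $e$ on one side and by the identity on the other. ∎

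**Lemma 2.2.** *Let $W\subset M^\circ$ be open and connected.*

(a) *If $Y\subset M$ is compact and totally disconnected, then $W\setminus Y$ is connected.*

(b) *$G(W)$ acts transitively on ordered $k$-tuples of distinct points of $W$, for every $k$.*

(c) *Let $C_1,\dots,C_k$ be compact subsets of pairwise disjoint charts $E_i\subset W$, and let $U_1,\dots,U_k\subset W$ be nonempty open sets. Some $\beta\in G(W)$ satisfies $\beta(C_i)\subset U_i$ for all $i$.*

*Proof.* (a) The set $Y$ is nowhere dense and does not disconnect any 2-cell [HW, Chapter IV]. Any two points of the convex set $V$ lie in a 2-cell, so $Y$ disconnects no chart. Now use chains of charts.

(b) By Lemma 2.1(b), the orbits of $G(W)$ in $W$ are open, so there is only one. Induct on $k$, using (a).

(c) By (b), choose $\beta_0\in G(W)$ with $E_i\cap\beta_0^{-1}(U_i)\ne\emptyset$ for all $i$. This intersection contains a chart, so by Lemma 2.1(a) some $\beta_i\in\operatorname{Homeo}_c(E_i)$ maps $C_i$ into it. Take $\beta=\beta_0\beta_1\cdots\beta_k$. ∎

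The next lemma changes the relative position of two arbitrary nonconstant functions.

**Lemma 2.3.** *Let $E$ be a chart and $u,v\colon E\to\mathbb R$ continuous. Suppose*
$$\inf u<a<a'<\sup u,\qquad \inf v<b<b'<\sup v .$$
*For every $k\ge1$ there are $\alpha\in\operatorname{Homeo}_c(E)$, disjoint compact sets $K_1,\dots,K_k\subset E$ and continuous maps $\gamma_j\colon[-1,1]^2\to K_j$ such that:*

(i) *at each point of $\partial K_j$, either $u\circ\alpha<a$ or $v<b$;*

(ii) *$u\circ\alpha\circ\gamma_j$ is $<a$ on the left side of the square and $>a'$ on the right side, while $v\circ\gamma_j$ is $<b$ on the bottom side and $>b'$ on the top side.*

*Proof.* In $V$, let $K=\{|z|\le1\}$. Its frontier is the union of the sets $\Sigma^\pm=\{|z|=1,\ \pm z_1\ge0\}$. Put $\gamma(s,t)=(s/4,t/4,0)$, with constant $Q$-coordinate if $n=\infty$. The set $\Sigma^\pm$ lies in the chart
$$\{1/2<|z|<2,\ \pm z_1>-|z|/2\}.$$
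Two opposite sides of $\gamma$ lie in disjoint charts inside $\{|z|<1/2\}$.

Place $k$ copies of this configuration in disjoint charts in $E$. By Lemma 2.2(c), some $\beta\in G(E)$ sends every copy of $\Sigma^+$ and every left side into $\{u<a\}$, and every right side into $\{u>a'\}$. Likewise some $\beta'\in G(E)$ sends every copy of $\Sigma^-$ and every bottom side into $\{v<b\}$, and every top side into $\{v>b'\}$.

Let $\alpha=\beta\beta'^{-1}$, and let $K_j,\gamma_j$ be the images under $\beta'$ of the copies of $K,\gamma$. ∎

## 3. The invariant

A *scheme* consists of a nonzero integer $p$, called its *exponent*, relatively compact open sets $B_1,\dots,B_r\subset M$, and affine contractions $c_1,\dots,c_r$ of $\mathbb R$ with rational coefficients. Put $B=\bigcup B_i$.

A *code* of $h\in\operatorname{Homeo}(M)$ with this scheme is a continuous function $u\colon B\to\mathbb R$ such that
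$$h^p(\overline B)\subset B,\qquad u=c_i\circ u\circ h^p\ \text{ on } B_i\quad(1\le i\le r).$$
Since $u$ is bounded on $h^p(\overline B)$, iteration gives
$$u(x)=\lim_{k\to\infty}c_{i_0}\circ\dots\circ c_{i_k}(0)\quad\text{whenever } h^{jp}(x)\in B_{i_j}\text{ for all }j\ge0. \tag{1}$$
So $h$ has at most one code with a given scheme.

Fix a countable base $\mathcal B$ of relatively compact open sets, closed under finite unions. Call a scheme *basic* if all its sets belong to $\mathcal B$. There are countably many basic schemes.

**Lemma 3.1.** *Let $u\colon B\to\mathbb R$ be a code of $h$ with exponent $p$.*

(a) *For $\varphi\in\operatorname{Homeo}(M)$, the function $u\circ\varphi^{-1}$ is a code of $\varphi h\varphi^{-1}$. For $m\in\mathbb Z$ and rational $a$, the function $u\circ h^m-a$ is a code of $h$. Both have exponent $p$.*

(b) *For $m\neq0$, the maps $h$ and $h^m$ have the same codes.*

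(c) *Every compact $C\subset B$ has an open neighbourhood on which $u$ restricts to a code with a basic scheme of exponent $p$.*

*Proof.* For (a), transport the sets by $\varphi$ or $h^{-m}$, and conjugate the contractions by a translation.

For (b), a code of $h^m$ is clearly a code of $h$. Conversely, put $k=|m|$. The sets
$$B_{i_0}\cap h^{-p}B_{i_1}\cap\dots\cap h^{-(k-1)p}B_{i_{k-1}}$$
and the contractions $c_{i_0}\circ\dots\circ c_{i_{k-1}}$ form a scheme for $u$ of exponent $kp$. So $u$ is a code of $h^m$.

For (c), choose sets $B_i'\subset B_i$ from $\mathcal B$ that cover the compact set $C\cup h^p(\overline B)$. ∎

For codes $u,v$, a set such as $\{u>a,\ v>b\}$ is always taken inside the intersection of their domains.

**Definition.** An *island* of $h$ is a triple $(u,v,O)$, where $u,v$ are codes of $h$ and $O$ is a component of $\{u>0,\ v>0\}$ whose closure lies in both domains. Its *name* is the function $\nu$, defined for rationals $0<a<a'$ and $0<b<b'$ by
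$$\nu(a,a',b,b')=\#\bigl\{\text{components of } O\cap\{u>a,\ v>b\}\text{ that meet }\{u>a',\ v>b'\}\bigr\}.$$

**These numbers are finite.** Indeed, the compact set $\overline O\cap\{u\ge a',\ v\ge b'\}$ is contained in $O\cap\{u>a,\ v>b\}$. The components of the latter set are open and disjoint, so only finitely many meet it.

Fix a countable dense set $\Delta\subset M^\circ$. A *label* $\ell$ consists of two basic schemes and a point $x\in\Delta$. It *defines* the island $(u,v,O)$ of $h$ if $u,v$ have these schemes and $x\in O$. There are countably many labels, and each defines at most one island of $h$. By Lemma 3.1(c), every island is defined by a label once its codes are restricted to neighbourhoods of $\overline O$. This restriction does not change $O$, the name, or the exponents.

Let $\operatorname{Spec}(h)$ be the set of names of islands of $h$. We have shown that it is countable and that
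$$\operatorname{Spec}(\varphi h^m\varphi^{-1})=\operatorname{Spec}(h)\qquad(m\ne0,\ \varphi\in\operatorname{Homeo}(M)). \tag{2}$$

## 4. Generic names do not repeat

An open set $O$ is *wandering* for $h$ if $h^k(O)\cap O=\emptyset$ for all $k\ne0$. An island $(u,v,O)$, with given schemes, is *active* if:

- $u$ has positive exponent and $v$ has negative exponent;
- $O$ is wandering;
- there is a point of $O\cap M^\circ$ at which neither $u$ nor $v$ is locally constant.

**Proposition 4.1.** *Fix labels $\ell,\ell'$ and a name $\nu_0$. Each of the following subsets of $G$ is meager.*

(a) *The set of $h$ for which $\ell$ defines an active island with name $\nu_0$.*

(b) *The set of $h$ for which $\ell$ defines an active island $(u,v,O)$, the label $\ell'$ defines an island $(u',v',O')$ with the same name, and $O\cap h^k(O')=\emptyset$ for all $k\in\mathbb Z$.*

*Proof.* Let $X$ be either set.

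*Step 1: $X$ has the Baire property.* Fix a scheme with domain $B$. The pairs $(h,u)\in G\times C(B)$ such that $u$ is a code of $h$ with this scheme form a Borel set, which projects injectively to $G$. By the Lusin–Souslin theorem [Ke, 15.1], the set of $h$ having such a code is Borel, and the code is a Borel function of $h$.

The condition that two points are joined by a path in $\{u>a,\ v>b\}$ is open in $u$, $v$ and the two points. So lying in the same component is a Borel relation in $h$ and the two points.

All but one of the conditions defining $X$ can now be expressed by quantifying over $\Delta$, $\mathcal B$ and the integers. For example, $O\cap h^k(O')\ne\emptyset$ if and only if $h^k(y)\in O$ for some $y\in\Delta\cap O'$. Likewise $\nu(a,a',b,b')\ge k$ if and only if $k$ points of $\Delta\cap O\cap\{u>a',\ v>b'\}$ lie in distinct components of $\{u>a,\ v>b\}$. The remaining condition, the third in the definition of an active island, adds one existential quantifier over $M$. Hence $X$ is analytic and has the Baire property [Ke, 21.6].

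*Step 2: a family of perturbations inside $X$.* Suppose $X$ is not meager. Then it is comeager in a nonempty open set $\mathcal W\subset G$.

Fix a countable base $\mathcal E$ of $M^\circ$ consisting of charts. For $E\in\mathcal E$, let $H_E$ be the closure of $\operatorname{Homeo}_c(E)$ in $G$. This is a Polish group, and its elements fix $M\setminus E$ pointwise. The set
$$\{(h,\alpha)\in G\times H_E:\ h\alpha\in\mathcal W\setminus X\}$$
is meager, because $(h,\alpha)\mapsto(h\alpha,\alpha)$ is a homeomorphism of $G\times H_E$. By the Kuratowski–Ulam theorem [Ke, 8.41], we can fix $h\in X\cap\mathcal W$ such that $\{\alpha\in H_E: h\alpha\in\mathcal W\setminus X\}$ is meager in $H_E$ for every $E\in\mathcal E$.

Let $(u,v,O)$ be the island of $h$ defined by $\ell$, and let $\nu$ be its name. Choose $y\in O\cap M^\circ$ at which neither code is locally constant. Choose $E\in\mathcal E$ containing $y$, so small that $hH_E\subset\mathcal W$ and $E\subset O\cap B_i$ for one of the sets $B_i$ in the scheme of $u$. Then $h\alpha\in X$ for comeager many $\alpha\in H_E$.

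*Step 3: the effect on the codes.* Let $\alpha\in H_E$ with $g=h\alpha\in X$, and let $u_g,v_g$ be the codes of $g$ with the schemes of $\ell$. Since $O$ is open and wandering, $h^k(\overline O)$ misses $E$ for $k\neq0$. Therefore
$$g^k(x)=h^k(\alpha x),\qquad g^{-k}(x)=h^{-k}(x)\qquad(x\in\overline O,\ k\ge1).$$
If $\alpha x\ne x$, both points lie in $B_i$. So (1) gives
$$u_g=u\circ\alpha,\qquad v_g=v\qquad\text{on }\overline O. \tag{3}$$
These functions are positive on $O$ and agree with $u,v$ on $\partial O$. Hence the island of $g$ defined by $\ell$ is $(u_g,v_g,O)$.

This island still has name $\nu$. In case (a), that is the definition of $X$. In case (b), the $h$-orbit of $\overline{O'}$ misses the open set $O$, so $g^k=h^k$ on $\overline{O'}$ for every $k\in\mathbb Z$. By (1), the codes of $\ell'$ are unchanged on $\overline{O'}$. Thus $\ell'$ gives the same set $O'$ and the same name for $g$ as for $h$. Since both $g$ and $h$ belong to $X$, the name given by $\ell$ is also unchanged.

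*Step 4: a contradiction.* The functions $u,v$ are positive and nonconstant on $E$. Choose positive rationals $a<a'$ and $b<b'$ as in Lemma 2.3, and apply that lemma with $k=\nu(a,a',b,b')+1$.

With $K_j$ and $\gamma_j$ fixed, its conclusions hold for a nonempty open set of $\alpha\in H_E$. So they hold for some $\alpha$ with $g=h\alpha\in X$. By (3), the point $\gamma_j(1,1)$ lies in $O\cap\{u_g>a',\ v_g>b'\}$. Its component in $O\cap\{u_g>a,\ v_g>b\}$ misses $\partial K_j$, and so lies in $K_j$. This gives $k$ distinct components, contradicting Step 3. ∎

## 5. Active islands are everywhere

### A horseshoe and its code

In $V$, put
$$R=\{|z_1|<6,\ |z_2|<\tfrac12,\ |z'|<1\},\qquad J=R\cap\{z_2>\tfrac25\}.$$
Say that a continuous map $r\colon\overline R\to R$ *folds* if
$$r(\overline R\cap\{|z_1|\le1\})\subset\{z_1>4\},\qquad r(\overline R\cap\{|z_1|\ge4\})\subset\{z_1<-4\}.$$
This is an open condition on $r$.

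Let $\lambda\colon\mathbb R\to[-5,5]$ be continuous, with $\lambda(t)=5$ for $|t|\le1$ and $\lambda(t)=-5$ for $|t|\ge4$. The two homeomorphisms
$$F_\pm(z)=\bigl(\lambda(z_1)+z_2,\ \pm z_1/20,\ z'/2\bigr)$$
of $V$ fold on $\overline R$, and $F_\pm(\overline R)\cap J=\emptyset$. If $n<\infty$, they have opposite orientations.

Suppose $r$ folds. Consider the complete metric space of continuous functions $w\colon\overline R\to[0,1]$ equal to $0$ on $\{z_1\le-4\}$ and to $1$ on $\{z_1\ge4\}$. Define
$$T_rw=\begin{cases}\tfrac12\, w\circ r&\text{on }\{z_1\le1\},\\[2pt] 1-\tfrac12\, w\circ r&\text{on }\{z_1\ge-1\}.\end{cases}$$
Both formulas give $1/2$ on the overlap. The operator $T_r$ preserves this space and contracts the supremum distance by $1/2$. Its fixed point $w_r$ depends continuously on $r$, since
$$\|w_{r'}-w_r\|\le2\|T_{r'}w_r-T_rw_r\|\le\|w_r\circ r'-w_r\circ r\|.$$
If $\iota\colon V\to M$ is an open embedding and $r=\iota^{-1}g^p\iota$ is defined on $\overline R$ and folds, then $w_r\circ\iota^{-1}$ is a code of $g$ on $\iota(R)$, with exponent $p$.

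### Capturing an orbit

A *lasso* for a homeomorphism $f$ at a point $x$ consists of an open embedding $\iota\colon V\to M$ and integers $m,p\ge1$ such that:

- $f^m(x)\in\iota(J)$;
- $f^p\iota=\iota F$ on $\overline R$, where $F$ is $F_+$ or $F_-$;
- the following sets, called the *pieces* of the lasso, are pairwise disjoint:
$$\{x\},\ \{fx\},\ \dots,\ \{f^{m-1}x\},\ \iota(\overline R),\ f\iota(\overline R),\ \dots,\ f^{p-1}\iota(\overline R).$$

The last $p$ pieces form its *cycle*.

**Lemma 5.1.** *Let $x\in M^\circ$, let $\varepsilon>0$, and let $\mathcal U\subset G$ be open and nonempty. There is $g\in\mathcal U$ such that $g$ and $g^{-1}$ have lassos at $x$ that meet only in $x$ and whose pieces have diameter less than $\varepsilon$.*

*Proof.* For each $k$, the set of $h$ for which $x,hx,\dots,h^kx$ are distinct is open and dense. This follows by induction: if $x$ has least period $k$, compose $h$ with a small homeomorphism supported near $x$ that moves $x$. So we can choose $h\in\mathcal U$ for which $x$ is not periodic.

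Take $\delta>0$ such that $\phi h\psi^{-1}\in\mathcal U$ whenever $\phi,\psi\in G$ move points less than $2\delta$. By $(\ast)$, there are $m,p,m',p'\ge1$ and connected open sets $W,W'\subset M^\circ$ of diameter less than $\delta$ with
$$h^mx,\ h^{m+p}x\in W,\qquad h^{-m'}x,\ h^{-m'-p'}x\in W'.$$
If $W$ meets $W'$, replace both by their union. Remove from them all other points of the segment $\{h^jx:-m'-p'\le j\le m+p\}$. By Lemma 2.2(a),(b), the two pairs lie in charts $E,E'$ with disjoint compact closures in $W,W'$ respectively.

Let $\iota\colon V\to E$ parametrize a small neighbourhood of $h^mx$, and let $\iota'\colon V\to E'$ parametrize one of $h^{-m'}x$. Make them so small that the sets $h^j\iota(V)$ for $0\le j\le p$ and $h^{-j}\iota'(V)$ for $0\le j\le p'$ are pairwise disjoint, have diameter less than $\varepsilon$, and each contain just one point of the segment. Require also that $h^p\iota(V)\subset E$, that $h^{-p'}\iota'(V)\subset E'$, and that the sets with intermediate indices miss $E\cup E'$.

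Choose $F=F_\pm$ so that the embeddings $h^p\iota,\ \iota F\colon V\to E$ have the same orientation; either sign will do if $n=\infty$. Applying Lemma 2.1(a) to both embeddings gives $\phi\in\operatorname{Homeo}_c(E)$ with
$$\phi h^p\iota=\iota F\quad\text{on }\overline R .$$
The same lemma shows that $E\setminus\iota F(\overline R)$ is homeomorphic to $V\setminus\overline R$, so it is connected. It contains both $\phi(h^mx)$ and $\iota(J)$. After composing $\phi$ with an element of $G(E\setminus\iota F(\overline R))$, we may assume that $\phi(h^mx)\in\iota(J)$.

Construct $\psi\in\operatorname{Homeo}_c(E')$ in the same way for $h^{-1}$. Then $(\iota,m,p)$ is a lasso for $g=\phi h\psi^{-1}$, and $(\iota',m',p')$ is a lasso for $g^{-1}=\psi h^{-1}\phi^{-1}$. ∎

**Proposition 5.2.** *For generic $h\in G$ and every nonempty open $U\subset M$, there is an active island $(u,v,O)$ of $h$ with $O\subset U$.*

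*Proof.* Since $M$ has a countable base, we may fix $U$. It suffices to show that each nonempty open $\mathcal U\subset G$ contains a nonempty open set of maps with such an island.

Choose a nonempty open $\mathcal U_0\subset\mathcal U$ and $\varepsilon>0$ such that $\phi\,\mathcal U_0\psi\subset\mathcal U$ whenever $\phi,\psi\in G$ move points less than $2\varepsilon$. Fix $x\in U\cap M^\circ$. Lemma 5.1 gives $g\in\mathcal U_0$ with lassos $(\iota,m,p)$ for $g$ and $(\iota',m',p')$ for $g^{-1}$.

Choose a relatively compact chart $D\subset U$ around $x$, of diameter less than $\varepsilon$, such that
$$g^m(\overline D)\subset\iota(J),\qquad g^{-m'}(\overline D)\subset\iota'(J).$$
Require also that the sets $g^j(\overline D)$, for $-m'<j<m$, are disjoint from each other and from both cycles.

By Lemma 2.2(b), there is $\theta\in G(\iota(J))$ such that $\iota^{-1}\theta g^m(D)$ meets both $\{z_1<-4\}$ and $\{z_1>4\}$. Choose $\theta'\in G(\iota'(J))$ likewise for $g^{-m'}(D)$, and replace $g$ by $\theta g\theta'^{-1}$. This does not change the maps around the two cycles, because $F_\pm(\overline R)$ misses $J$.

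For every $h$ whose return maps $r=\iota^{-1}h^p\iota$ and $r'=\iota'^{-1}h^{-p'}\iota'$ fold, put
$$u_h=w_r\circ\iota^{-1}\circ h^m,\qquad v_h=w_{r'}\circ\iota'^{-1}\circ h^{-m'} .$$
These are codes of $h$ with exponents $p$ and $-p'$. Each of $u_g,v_g$ takes both values $0$ and $1$ on $D$. For $\alpha\in\operatorname{Homeo}_c(D)$, the map $g\alpha$ lies in $\mathcal U$ and has the same return maps as $g$. On $\overline D$ we have $u_{g\alpha}=u_g\circ\alpha$ and $v_{g\alpha}=v_g$.

Apply Lemma 2.3 in $D$ with $k=1$, $a=b=1/4$ and $a'=b'=3/4$, obtaining $\alpha,K,\gamma$. For all $h$ close enough to $g\alpha$:

- $u_h,v_h$ are defined on $\overline D$ and satisfy (i) and (ii) of Lemma 2.3 in place of $u\circ\alpha$ and $v$.
- $D$ is wandering. Indeed, the sets $h^j(\overline D)$ for $0<j<m$ and $h^j\iota(\overline R)$ for $0\le j<p$ miss $\overline D$, and their union contains all forward images of $\overline D$.

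Fix such an $h$. By (ii) and the Poincaré–Miranda theorem, the image of $K$ under $(u_h,v_h)$ contains $[1/4,3/4]^2$. So the image of the compact set $C=K\cap\{u_h\ge1/2,\ v_h\ge1/2\}$ contains a square. If $u_h$ or $v_h$ were locally constant at each point of $C$, this image would lie in finitely many lines. Hence neither is locally constant at some $y\in C$.

By (i), the component $O$ of $\{u_h>1/4,\ v_h>1/4\}$ containing $y$ lies in $K$. Thus $(u_h-1/4,\ v_h-1/4,\ O)$ is an active island. ∎

**Proof of Theorem A.** There are countably many labels, and $\operatorname{Spec}(f)$ is countable. By Propositions 4.1(a) and 5.2, a generic $h$ has an island whose name is not in $\operatorname{Spec}(f)$. By (2), no nonzero power of $h$ is conjugate to $f$. ∎

**Proof of Corollary C.** Theorem A excludes dimensions $n\ge2$. The point is trivial, and for an interval the increasing homeomorphisms have a comeager class [Hj, KR]. The open subgroups of $\operatorname{Homeo}(S^1)$ are the whole group and $\operatorname{Homeo}_+(S^1)$. Orientation and rotation number, respectively, show that neither has a dense conjugacy class. ∎

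## 6. A connected dense set of wandering points

For Theorem B we need one more generic property. For compact piecewise linear manifolds, it follows from the description of the chain recurrent set in [AHK]. We give a direct proof valid for every $M$.

A *trap* for $f$ is a compact set $A\subset M^\circ$ with $f(A)\subset\operatorname{int}A$. It is an *$\varepsilon$-trap* if it has finitely many components, each of diameter less than $\varepsilon$.

Call $x$ *transient* for $h$ if, for $f=h$ or $f=h^{-1}$, there is a trap $A$ for $f$ with $x\notin A$ and $f(x)\in\operatorname{int}A$. Transience is an open condition on $(h,x)$. A transient point has the wandering neighbourhood $f^{-1}(\operatorname{int}A)\setminus A$.

**Proposition 6.1.** *For generic $h\in G$, the set of transient points is dense and connected.*

*Proof.* *Step 1: small traps.* Consider a lasso for $f$ at $x$ with pieces of diameter less than $\varepsilon$. Work backwards through its list of pieces. Replace each piece other than $\iota(\overline R)$ by a small compact connected neighbourhood that $f$ maps into the interior of its successor. Here the successor of the last piece is $\iota(\overline R)$. The result is an $\varepsilon$-trap containing $x$. Deleting the component of $x$ shows that $x$ is transient.

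By Lemma 5.1, a generic $h$ therefore has the following property:

$(\ast\ast)$ *Every $x\in\Delta$ is transient and lies, for every $\varepsilon>0$, in an $\varepsilon$-trap for $h$ and in one for $h^{-1}$.*

For such $h$ and $x\in\Delta$, let $Y^\pm(x)$ be the closure of $\{h^{\pm k}x:k\ge1\}$. These sets are compact and totally disconnected.

Suppose a compact set $S$ misses $Y^+(x)$. Then some trap for $h$ misses $S$ and contains $h(x)$ in its interior: take a sufficiently fine $\varepsilon$-trap containing $x$, and keep the components that meet $Y^+(x)$. The same holds for $Y^-(x)$ and $h^{-1}$.

*Step 2: joining two open sets.* For nonempty open $U,U'\subset M$, let $\mathcal C(U,U')$ be the set of maps in $G$ for which a path of transient points joins $U$ to $U'$. This set is open. To show that it is dense, fix $h$ satisfying $(\ast\ast)$ and $\varepsilon>0$.

Choose a shortest chain of charts $E_1,\dots,E_r$ of diameter less than $\varepsilon$ from $U$ to $U'$. Then $E_i\cap E_j\neq\emptyset$ exactly when $|i-j|\le1$. Choose points of $\Delta$
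$$x_i\in E_i,\qquad y_0\in U\cap E_1,\qquad y_i\in E_i\cap E_{i+1}\ \ (0<i<r),\qquad y_r\in E_r\cap U',$$
all on distinct orbits. This is possible because every nonempty open set contains a nonempty wandering open set.

The set $Y=\bigcup_iY^+(x_i)\cup\bigcup_iY^-(y_i)$ is compact and totally disconnected. It contains none of the chosen points, since each has a wandering neighbourhood. By Lemma 2.2(a), there are connected open sets $W_i$ containing $y_{i-1},x_i,y_i$, with compact closure in $E_i\setminus Y$. Put $S=\bigcup\overline{W_i}$.

Finite unions of traps are traps. So Step 1 gives a trap $A$ for $h$ and a trap $A'$ for $h^{-1}$, both missing $S$, and connected open neighbourhoods $P_i\subset W_i$ of $x_i$ and $P'_i\subset S$ of $y_i$, such that
$$h(P_i)\subset\operatorname{int}A,\qquad h^{-1}(P_i')\subset\operatorname{int}A'.$$

Choose $4r$ distinct points
$$s_i\in P'_{i-1}\cap W_i,\qquad t_i\in P_i'\cap W_i,\qquad s_i',t_i'\in P_i\qquad(1\le i\le r).$$
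By Lemma 2.2(b), some $\alpha_i\in G(W_i)$ sends $s_i,t_i$ to $s_i',t_i'$ and fixes the chosen points with other indices. Let $\alpha$ be the product of the $\alpha_i$ with $i$ even, followed by those with $i$ odd. It is supported in $S$, moves points less than $2\varepsilon$, and sends each $s_i,t_i$ into $P_i$.

Put $g=h\alpha$. Since $\alpha$ is the identity on $A\cup A'$, the set $A$ is a trap for $g$ and $A'$ is a trap for $g^{-1}$. Hence all points of the connected open sets
$$P_0',\ \alpha^{-1}(P_1),\ P_1',\ \dots,\ \alpha^{-1}(P_r),\ P_r'$$
are transient for $g$. Consecutive sets in this list meet, so $g\in\mathcal C(U,U')$. This proves density.

A generic $h$ thus belongs to $\mathcal C(U,U')$ for all $U,U'$ in a countable base. Its open set of transient points is then dense and connected. ∎

## 7. Proof of Theorem B

Choose $h$ satisfying Propositions 5.2 and 6.1 and lying outside the countably many meager sets of Proposition 4.1(b). Suppose $\varphi h^i\varphi^{-1}=h^j$ with $i,j\neq0$.

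By Lemma 3.1(a),(b), if $u$ is a code of $h$ then so is $u\circ\varphi^{-1}$. Hence $\varphi$ carries each island $(u,v,O)$ of $h$ to an island $(u\circ\varphi^{-1},v\circ\varphi^{-1},\varphi(O))$ of $h$ with the same name. By the choice of $h$:

$(\dagger)$ *For every active island $(u,v,O)$, the set $\varphi(O)$ meets $h^k(O)$ for some $k\in\mathbb Z$.*

Let $D$ be a nonempty connected wandering open set. We claim that $\varphi$ agrees on $D$ with a power of $h$. Consider the open sets
$$D_k=D\cap\varphi^{-1}(h^kD),\qquad k\in\mathbb Z .$$
Since $D$ contains an active island, $(\dagger)$ shows that some $D_k$ is nonempty. Fix such a $k$.

Suppose $\varphi\ne h^k$ at some point of $D_k$. Then some nonempty open $U\subset D_k$ satisfies $\varphi(U)\cap h^k(U)=\emptyset$. Take an active island with $O\subset U$. The set $\varphi(O)$ misses $h^k(O)$. It also misses $h^l(O)$ for $l\ne k$, because it lies in $h^k(D)$ and $D$ is wandering. This contradicts $(\dagger)$.

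Therefore $D_k=\{x\in D:\varphi(x)=h^k(x)\}$. This set is open, closed in $D$, and nonempty, so it equals $D$. The claim follows. The exponent $k$ is unique, since $D$ contains no periodic point.

We obtain a locally constant integer function $k(x)$ on the set of transient points, with $\varphi(x)=h^{k(x)}(x)$. That set is connected, so $k$ is constant. It is also dense, so $\varphi=h^k$ on $M$. Finally, $h^i=\varphi h^i\varphi^{-1}=h^j$ and $h$ has infinite order, so $i=j$. ∎
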